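# Bundles on elliptic fibrations by transposing a matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Friedman–Morgan–Witten classification of fibrewise regular semistable bundles on a Weierstrass fibration. We also prove that their spectral and extension constructions agree, and derive their Chern character formula and stability criterion. The proof rests on one square matrix, the evaluation map of $V(\sigma)$, whose transpose is the kernel of another evaluation map. Singular fibres and non-reduced bases need no separate treatment.

## 1. The theorem

Let $B$ be a scheme of finite type over $\mathbb C$, or a complex analytic space. Let $\pi:Z\to B$ be a flat proper family of Weierstrass cubics (smooth, nodal or cuspidal), with a section $\sigma$ through their smooth points. Put $L=\mathcal O(-\sigma)|_\sigma$, so that $R^1\pi_*\mathcal O=L^{-1}$ and $\omega_{Z/B}=\pi^*L$. We usually omit pull-back symbols for line bundles. Sheaves are coherent and points are closed.

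On a fibre, the degree of a sheaf is its Euler characteristic. A semistable bundle $V$ of degree $0$ on a fibre is *regular* if $\dim\operatorname{Hom}(V,\lambda)\le1$ for every torsion-free sheaf $\lambda$ of rank $1$ and degree $0$.

A *spectral cover* of degree $n$ is an effective Cartier divisor $C\subset Z$ that is finite and flat of degree $n$ over $B$. Let $\rho$ and $\nu$ be the projections of $C\times_BZ$ to $C$ and $Z$. Let $I_\Delta$ be the ideal of the graph $\Delta$ of the inclusion $C\subset Z$. For a line bundle $N$ on $C$ and $a\in\mathbb Z$, put
$$V[C,N]=\nu_*(I_\Delta^\vee\otimes\rho^*N)(-\sigma),\qquad V_{C,a}=V[C,\mathcal O_C(-a\sigma)].$$

Let $\mathcal V_n=\pi_*\mathcal O(n\sigma)$, and let $P=\mathbb P\mathcal V_n$ be its bundle of lines. A section of $P$ is a line subbundle $M^{-1}\subset\mathcal V_n$. This is the same as a spectral cover with $\mathcal O(C)\cong\mathcal O(n\sigma)\otimes M$. After base change to $P$, the tautological section gives a cover $\mathcal T\subset P\times_BZ$. Put $\mathcal U_a=V_{\mathcal T,a}$.

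The Atiyah bundles are $\mathcal W_1=\mathcal O(\sigma)$ and the fibrewise non-split extensions
$$0\to L^{d}\to\mathcal W_{d+1}\to\mathcal W_d\to0.$$
They are constructed in §4. We write $W_d$ for the restriction to a fibre.

**Theorem (Friedman–Morgan–Witten [FMW]).**

**(A) Classification.** *The map $(C,N)\mapsto V[C,N]$ is a bijection, on isomorphism classes, from spectral covers of degree $n$ with a line bundle to rank $n$ bundles on $Z$ that are regular semistable of degree $0$ on every fibre. It commutes with base change, and $\pi_*\mathcal End\,V[C,N]=\pi_*\mathcal O_C$.*

*The determinant of $V[C,N]$ is pulled back from $B$ exactly when $C$ comes from a section of $P$. The space $P$ is the coarse moduli space of such bundles, and each $\mathcal U_a$ is a universal bundle.*

**(B) Extensions.** *Let $n=d+m$ with $d,m\ge1$, and let $\mathcal X=R^1\pi_*(\mathcal W_m^\vee\otimes\mathcal W_d^\vee)$. There is an isomorphism $\mathcal X\cong\mathcal V_n\otimes L$ under which the universal extension becomes*
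$$0\to\mathcal W_d^\vee\to\mathcal U_{1-d}\to\mathcal W_m\otimes L\otimes\mathcal O_P(-1)\to0.$$
*In particular, on each fibre the non-split extensions of $W_m$ by $W_d^\vee$ are exactly the regular semistable bundles of rank $n$ with trivial determinant. The bundle determines the extension class up to a scalar.*

**(C) Chern characters.** *If $\mathcal O(C)\cong\mathcal O(n\sigma)\otimes M$, $\alpha=c_1(M)$ and $\ell=c_1(L)$, then*
$$\operatorname{ch}V_{C,a}=e^{-\alpha}\,\frac{1-e^{(a+n)\ell}}{1-e^{\ell}}-\frac{1-e^{a\ell}}{1-e^\ell}+e^{-\sigma}(1-e^{-\alpha}).$$

**(D) Stability.** *Let $B$ and $Z$ be smooth projective varieties. Let $H_0$ be ample on $Z$, and let $H$ be the pull-back of an ample divisor on $B$. Suppose that, over a dense open subset of $B$, a bundle $V$ on $Z$ is fibrewise semistable of degree $0$ and has a reduced irreducible spectral cover. Then $V$ is slope stable for $H+\varepsilon H_0$ whenever $0<\varepsilon<\varepsilon_0$, for some $\varepsilon_0>0$. One $\varepsilon_0$ serves for any family of such bundles over a scheme of finite type.*

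The spectral cover in (D) is defined in §3 without assuming regularity. For reduced $B$, a determinant is pulled back from $B$ exactly when it is trivial on every fibre. For non-reduced $B$, "trivial determinant" must be read in the first sense.

In the numbering of [FMW]:

- (A) contains 2.1, 2.4, 2.8, 3.25, 3.26, 4.13 and 5.7.
- (B) contains the classification in 3.2 and the isomorphisms of 3.23, 3.24, 4.6, 4.11 and 4.12.
- (C) is the formula of 4.14 and 5.10.
- (D) contains 7.1 and 7.3.

We do not revisit their examples, deformation theory or numerical bound for surfaces.

### Previous proofs

The original proof uses the Jordan–Hölder theory of torsion-free sheaves on singular cubics, a study of endomorphism algebras, and the compactified Jacobian. It compares the two constructions through a chain of elementary modifications.

The shortest later proofs of the classification that I know establish an equivalence between semistable sheaves of degree $0$ and torsion sheaves.

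- Friedman and Morgan [FM1, §1.2] take the cokernel of the evaluation map and invert this functor with the Poincaré sheaf. Teodorescu [T], as described there, inverts it on a single curve by identifying an extension class through Serre duality. For regularity in this language see [FM1] and [FM2, §2.3].
- Burban and Kreussler [BK1, Theorem 2.21] deduce the equivalence from a derived auto-equivalence. Kernels of evaluation maps appear in their inverse.
- Hernández Ruipérez and Muñoz Porras [HM] work in families, using the invertibility of the relative Fourier–Mukai transform. See also [BK2].

Both [FM1] and [BK1] quote the injectivity of the evaluation map from [FMW], and [HM] quotes its Jordan–Hölder theorem.

### What is new

The theorem and the use of evaluation maps are known. The contribution is the following simplifications of the proof.

1. **Inversion becomes a dimension count.** A square matrix is an evaluation map exactly when its transpose is the kernel of one, because both statements say that the same $H^0$ vanishes (Lemma 2). No integral transform has to be inverted and no extension class has to be identified. The criterion is checked on fibres, so it works at once over any base.
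2. **Injectivity of evaluation has a short inductive proof**, with no Harder–Narasimhan or Jordan–Hölder filtration (Lemma 1).
3. **One surjection compares the two constructions.** It proves regularity and identifies the spectral line bundle, for all $d$ at once (Proposition 6). The map between the parameter spaces is then an injective linear map between spaces of equal dimension.

Transposing the kernel of an evaluation map is the device behind Lazarsfeld–Mukai bundles [L]. The bundles $W_d$ are Atiyah's [A]. Their construction in families, Lemma 5(i), the first step of Proposition 6 and the outline of §6 follow [FMW]. No result of any of these papers is assumed.

### Standard tools

We use Riemann–Roch and the following facts, which hold both algebraically and analytically.

- **Serre duality.** On a fibre, $H^i(S)^*=\operatorname{Ext}^{1-i}(S,\mathcal O)$.
- **Base change.** Let $S$ be $B$-flat and $i\in\{0,1\}$. If $H^i(S_b)=0$ for all $b$, then $R^i\pi_*S=0$, and $R^{1-i}\pi_*S$ is locally free and commutes with base change.
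- **Flatness.** A fibrewise injective map of $B$-flat sheaves is injective with flat cokernel. A flat sheaf that is locally free on every fibre is locally free.

Adjunction and duality for a finite flat map are used once, to match our formula with $V[C,N]$.

## 2. One fibre

Let $E$ be a fibre and $p=\sigma\cap E$. Write $\varphi^t$ for the transpose of a map $\varphi$ of bundles, and $\varphi(x)$ for its value at a point $x$.

**Lemma 1.** *Let $G$ be a semistable bundle of rank $n$ and degree $n$ on $E$. Then $h^0(G)=n$, $H^1(G)=0$, and $\mathrm{ev}:H^0(G)\otimes\mathcal O\to G$ is injective.*

*Proof.* We show by induction on the rank that $h^0(S)\le\operatorname{rk}S$ for every subsheaf $S\subset G$. If $H^1(S)=0$, then $h^0(S)=\deg S\le\operatorname{rk}S$. Otherwise duality gives a nonzero map $S\to\mathcal O$. Its kernel $S'$ has rank one less, and $h^0(S)\le h^0(S')+1$.

Taking $S=G$ gives $h^0(G)=n$ and $H^1(G)=0$. The image of $\mathrm{ev}$ has $n$ independent sections, so it has rank $n$. Hence $\mathrm{ev}$ is injective. ∎

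**Lemma 2.** *Let $G$ be a bundle of rank $n$ and degree $n$ on $E$. Let $F$ be an $n$-dimensional vector space and $\varphi:F\otimes\mathcal O\to G$ an injection. Define $Q$ by*
$$0\to G^\vee\xrightarrow{\ \varphi^t\ }F^*\otimes\mathcal O\to Q\to0.$$
*Then $Q$ has length $n$, and the following are equivalent:*

(a) *$G$ is semistable;*

(b) *$F\to H^0(G)$ is bijective;*

(c) *$F^*\to H^0(Q)$ is bijective.*

*Proof.* Since $\varphi$ is generically invertible, $\varphi^t$ is injective and $Q$ has length $-\deg G^\vee=n$.

The map in (b) is injective, and $h^0(G)=n+h^0(G^\vee)$. The map in (c) joins two $n$-dimensional spaces and has kernel $H^0(G^\vee)$. So (b) and (c) both say that $H^0(G^\vee)=0$, and this follows from (a).

Assume (b), and choose a smooth point $x$ where $\varphi$ is invertible. Then $H^0(G(-x))=0$. So every $S\subset G$ has $\deg S-\operatorname{rk}S=\chi(S(-x))\le0$, which is (a). ∎

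Let $\mathfrak m_x$ be the ideal of any point $x\in E$. If $G$ is a bundle with $H^1(G)=0$, the sequence $0\to G\otimes\mathfrak m_x\to G\to G|_x\to0$ gives
$$\ker\mathrm{ev}(x)=H^0(G\otimes\mathfrak m_x),\qquad\operatorname{coker}\mathrm{ev}(x)=H^1(G\otimes\mathfrak m_x).\tag{1}$$

**Lemma 3.** *A semistable bundle $V$ of degree $0$ is regular if and only if the evaluation map of $V(p)$ has corank at most $1$ at every point.*

*Proof.* Put $\lambda_x=\mathfrak m_x^\vee(-p)$. By (1) and duality, the corank at $x$ is
$$\dim\operatorname{Hom}(V(p)\otimes\mathfrak m_x,\mathcal O)=\dim\operatorname{Hom}(V,\lambda_x).$$
It remains to see that the $\lambda_x$ are exactly the torsion-free sheaves of rank $1$ and degree $0$.

By duality, $\mathfrak m_x^\vee/\mathcal O=\mathcal Ext^1(\mathbb C_x,\mathcal O)$ has length $1$, so $\deg\lambda_x=0$. Conversely, given such a sheaf $\lambda$, we have $\chi(\lambda(p))=1$. So there is an inclusion $\mathcal O\subset\lambda(p)$, with cokernel $\mathbb C_x$ for some $x$. Then $\lambda(p)\subset\mathfrak m_x^\vee$, and equality holds because the degrees agree. ∎

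## 3. Families: proof of (A)

Let $V$ be a rank $n$ bundle on $Z$, semistable of degree $0$ on every fibre. Put
$$G=V(\sigma),\qquad F=\pi_*G,\qquad\varphi_V=\mathrm{ev}:\pi^*F\to G,\qquad Q(V)=\operatorname{coker}\varphi_V^t.$$
Call a sheaf $Q$ on $Z$ *spectral* if it is $B$-flat and each $Q_b$ has length $n$ and projective dimension at most $1$ on the fibre. For such $Q$, put
$$K(Q)=\ker(\mathrm{ev}:\pi^*\pi_*Q\to Q).$$

**Proposition 4.** *The contravariant functors $V\mapsto Q(V)$ and $Q\mapsto K(Q)^\vee(-\sigma)$ are mutually inverse equivalences between these bundles and spectral sheaves. They commute with base change.*

*Proof.* Start with $V$. By Lemma 1 and base change, $F$ is a rank $n$ bundle and $\varphi_V$ is fibrewise injective. So is its transpose. Hence
$$0\to G^\vee\to\pi^*F^\vee\to Q\to0\tag{2}$$
is exact, and $Q=Q(V)$ is spectral. By Lemma 2(c) and base change, $F^\vee\to\pi_*Q$ is an isomorphism. Thus $G^\vee=K(Q)$.

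Start instead with $Q$. Then $\pi_*Q$ is a rank $n$ bundle, and evaluation is surjective because each $Q_b$ has finite support. The kernel $K(Q)$ is flat. On each fibre it has rank $n$ and degree $-n$, and it is locally free by the condition on projective dimension. So we again have (2), with $G=K(Q)^\vee$ and $F=(\pi_*Q)^\vee$.

Now Lemma 2(c) holds on every fibre. Therefore $G$ is fibrewise semistable and $F\to\pi_*G$ is an isomorphism. Thus the first map of (2) is $\varphi_V^t$ for $V=G(-\sigma)$, and $Q=Q(V)$.

All these constructions and identifications are natural and commute with base change. ∎

**Regular bundles.** The section $\det\varphi_V$ is nonzero on every fibre. Its zero scheme is therefore a spectral cover $C$ of degree $n$, *the spectral cover of $V$*. It commutes with base change, and
$$\mathcal O(C)=\det G\otimes(\det F)^{-1}=\det V\otimes\mathcal O(n\sigma)\otimes(\det F)^{-1}.\tag{3}$$

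By Lemma 3, $V$ is fibrewise regular exactly when $\varphi_V^t$ has corank at most $1$ everywhere. This says that $Q$ is locally generated by one element. In that case, row and column operations over each local ring of $Z$ bring $\varphi_V^t$ to the form $\operatorname{diag}(1,\dots,1,f)$. Here $f$ is an equation of $C$, so $Q$ is a line bundle on $C$.

Conversely, a line bundle $Q$ on a spectral cover $C'$ of degree $n$ is a spectral sheaf, locally generated by one element. It therefore comes from a fibrewise regular $V$. The cover of $V$ equals $C'$, since both are defined by the annihilator of $Q$.

So fibrewise regular bundles correspond bijectively to pairs $(C,Q)$ with $Q\in\operatorname{Pic}C$. Applying Proposition 4 over open subsets of $B$ gives $\pi_*\mathcal End\,V=\pi_*\mathcal O_C$.

**The formula $V[C,N]$.** By adjunction, $\omega_{C/B}=\mathcal O_C(C)\otimes L$. Change variables in $\operatorname{Pic}C$ by
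$$N=Q^{-1}\otimes\mathcal O_C(C)\otimes L.\tag{4}$$
Tensor $0\to I_\Delta\to\mathcal O\to\mathcal O_\Delta\to0$ with $\rho^*Q$ and push forward by the finite map $\nu$. This gives $K(Q)=\nu_*(I_\Delta\otimes\rho^*Q)$. Duality for $\nu$ says that $(\nu_*S)^\vee=\nu_*\mathcal Hom(S,\rho^*\omega_{C/B})$. Hence
$$K(Q)^\vee(-\sigma)=V[C,N].$$

**Moduli.** The assertion about determinants follows from (3). So every family whose determinant is pulled back from the base defines a map to $P$, and $\mathcal U_a$ defines the identity. A line bundle on a finite cover is trivial locally on the base. Hence every such regular family is, locally on its base, the pull-back of $\mathcal U_a$ by this map. Thus $P$ is the coarse moduli space. This proves (A). ∎

**Remark (agreement with the conventions of [FMW]).** On a fibre, splitting $Q$ according to its support gives $V=\bigoplus V_x$, where $V_x$ maps nontrivially only to $\lambda_x$ among the $\lambda_y$. At a smooth point, $Q_x$ is cyclic exactly when it is indecomposable. So regularity means that $V_x$ is indecomposable for smooth $x$, and that $\dim\operatorname{Hom}(V_x,\lambda_x)\le1$ for singular $x$. This is their Definition 1.12.

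In place of $I_\Delta^\vee$, they use the pull-back of the dual ideal of the diagonal of $Z\times_BZ$. The two sheaves agree for $\mathcal T$, which for $n\ge2$ is a projective bundle over $Z$ and so is flat over $Z$. They then agree for every cover pulled back from $\mathcal T$, because $\nu$ is finite and $V[C,\mathcal O_C]$ commutes with base change.

## 4. Extensions: proof of (B)

We construct $\mathcal W_d$ inductively, together with the properties
$$H^0(W_d^\vee)=0,\qquad R^1\pi_*\mathcal W_d^\vee=L^{-d}.$$
These hold for $d=1$. Given them for $d$, we have $\operatorname{Ext}^1(\mathcal W_d,L^d)=H^0(\mathcal O_B)$, and the class $1$ defines $\mathcal W_{d+1}$. For the dual extension, the connecting map $L^{-d}\to R^1\pi_*\mathcal W_d^\vee$ is an isomorphism, also on each fibre. This gives both properties for $d+1$.

**Lemma 5.** (i) *Every proper subsheaf of $W_d$ has degree at most $0$.* (ii) *Every nonzero subsheaf of $W_d^\vee$ has negative degree.*

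*Proof.* (i) The case $d=1$ is clear. Let $S\subset W_{d+1}$ have positive degree. Since $\deg(S\cap\mathcal O)\le0$, induction shows that $S$ maps onto $W_d$. Then $S\cap\mathcal O$ has degree $0$, so it is $0$ or $\mathcal O$. The first case would split the extension. Hence $S=W_{d+1}$.

(ii) Let $S\subset W_d^\vee$ be nonzero. It maps nontrivially to one of the graded pieces $\mathcal O(-p),\mathcal O,\dots,\mathcal O$, and hence to $\mathcal O$. So $h^1(S)>0$, while $h^0(S)=0$. ∎

It follows that $\operatorname{Hom}(W_m,W_d^\vee)=0$. It also follows that $\operatorname{Hom}(W_d,\lambda)=\operatorname{Hom}(\lambda,W_m^\vee)=0$ for the rank one, degree zero sheaf $\lambda=\mathfrak m_x(p)$. Using duality for the second group, we get
$$H^0(W_d^\vee(p)\otimes\mathfrak m_x)=0,\qquad H^1(W_m(p)\otimes\mathfrak m_x)=0\qquad\text{for all }x\in E.\tag{5}$$

**Proposition 6.** *Let $M$ be a line bundle on $B$, and let*
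$$0\to\mathcal W_d^\vee\to V\to\mathcal W_m\otimes L\otimes M^{-1}\to0$$
*be non-split on every fibre. Then $V\cong V_{C,1-d}$ for a spectral cover with $\mathcal O(C)\cong\mathcal O(n\sigma)\otimes M$.*

*Proof.* *Semistability.* Let $S\subset V_b$. By Lemma 5, $S\cap W_d^\vee$ has degree at most $0$, with equality only if it is zero. The image of $S$ in $W_m$ has degree at most $1$, with equality only if it is all of $W_m$. So a subsheaf of positive degree would split the extension. Thus §3 applies and provides $G$, $\varphi=\varphi_V$, $Q$ and $C$.

*The spectral sheaf.* Let $G'=\mathcal W_m(\sigma)\otimes L\otimes M^{-1}$ be the given quotient of $G$. It is filtered by line bundles of positive fibre degree. So $H^1(G'_b)=0$, and $\pi_*G'$ is a bundle of rank $m+1$.

Let $\varphi'$ be the evaluation map of $G'$. By (1) and the second vanishing in (5), $\varphi'$ is surjective. Hence $Q'=\operatorname{coker}(\varphi')^t$ is a line bundle on $Z$, namely
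$$Q'=\det G'\otimes(\det\pi_*G')^{-1}.$$

The map $G\to G'$ induces $Q'\to Q$. At a point $x$ this is dual to $\ker\varphi(x)\to\ker\varphi'(x)$, which is injective by (1) and the first vanishing in (5). So $Q'\to Q$ is surjective. Therefore $V$ is fibrewise regular and $Q=Q'|_C$.

*Determinants.* Put
$$\delta(S)=\det S\otimes(\det\pi_*S)^{-1}\otimes\det R^1\pi_*S.$$
This is multiplicative in exact sequences of bundles with locally free direct images. We have $\mathcal O(C)=\delta(G)$ and $Q'=\delta(G')$. For a line bundle $Y$ on $B$,
$$\delta(\mathcal O)=L^{-1},\qquad\delta(\mathcal O(\sigma)\otimes Y)=\mathcal O(\sigma),\qquad\delta(\mathcal O(2\sigma)\otimes Y)=\mathcal O(2\sigma)\otimes L^2\otimes Y^{-1}.$$

The bundle $G$ contains $\mathcal O$. The quotient $G/\mathcal O$ is filtered by $n-2$ line bundles of the form $\mathcal O(\sigma)\otimes Y$, followed by $\mathcal O(2\sigma)\otimes L\otimes M^{-1}$. The last $m$ pieces make up $G'$. Hence
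$$\mathcal O(C)=\mathcal O(n\sigma)\otimes M,\qquad Q'=\mathcal O((m+1)\sigma)\otimes L\otimes M.$$
Now (4) gives $N=\mathcal O_C((d-1)\sigma)$. ∎

*Proof of (B).* The bundle $W_m^\vee\otimes W_d^\vee$ has degree $-n$ and no sections, so $\mathcal X$ is locally free of rank $n$. Over $\mathbb P\mathcal X$, the tautological section of $\mathcal X\otimes\mathcal O(1)$ defines the universal extension
$$0\to\mathcal W_d^\vee\to U\to\mathcal W_m\otimes\mathcal O(-1)\to0.$$

Apply Proposition 6 over the base $\mathbb P\mathcal X$, with $M=L\otimes\mathcal O(1)$. It gives $U\cong V_{C,1-d}$, where the equation of $C$ is a nowhere vanishing section of $\mathcal V_n\otimes L\otimes\mathcal O(1)$ on $\mathbb P\mathcal X$.

Such a section is a linear map $\mathcal X\to\mathcal V_n\otimes L$ that is injective at each point of $B$. Both bundles have rank $n$, so it is an isomorphism. The induced isomorphism $\mathbb P\mathcal X\cong P$ identifies $C$ with $\mathcal T$, $M$ with $\mathcal O_P(1)$, and $U$ with $\mathcal U_{1-d}$. The statement about a single fibre now follows from (A). ∎

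## 5. Chern characters: proof of (C)

On the Grothendieck group of perfect complexes on $Z$, consider the additive operator
$$\Theta(\xi)=(\pi^*\pi_!\xi-\xi)^\vee\cdot\mathcal O(-\sigma),$$
where $\pi_!$ is the direct image in $K$-theory. By (2), $\Theta(Q(V))=[V]$. Directly from the definition,
$$\Theta(\xi Y)=\Theta(\xi)Y^{-1}\quad(Y\in\operatorname{Pic}B),\qquad\Theta(\mathcal O_\sigma)=1,\qquad\Theta(\mathcal O)=-L\,\mathcal O(-\sigma).$$

We have $\mathcal O(k\sigma)-\mathcal O((k-1)\sigma)=\mathcal O_\sigma L^{-k}$. Induction upward and downward from $k=0$ therefore gives
$$\Theta(\mathcal O(k\sigma))=L\,\bigl(g_k-\mathcal O(-\sigma)\bigr)\qquad(k\in\mathbb Z),$$
where $g_k$ is the Laurent polynomial $(1-L^k)/(1-L)$.

By (4), the spectral sheaf of $V_{C,a}$ is $\mathcal O_C((n+a)\sigma)\otimes L\otimes M$. Its class is $LM\,\mathcal O((n+a)\sigma)-L\,\mathcal O(a\sigma)$. Applying $\Theta$ gives
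$$[V_{C,a}]=M^{-1}g_{n+a}-g_a+\mathcal O(-\sigma)(1-M^{-1}).$$
Taking Chern characters proves (C). ∎

## 6. Stability: proof of (D)

Let $s=\dim B$ and $n=\operatorname{rk}V$. It suffices to test subsheaves $S\subset V$ of rank $0<r<n$ with torsion-free quotient. Such a quotient is locally free outside codimension $2$. So $S$ and $V/S$ are bundles over a dense open subset of $B$ on which $V$ is fibrewise semistable.

The fibre degree of $S$ is at most $0$. Suppose it is $0$. Then $S$ and $V/S$ are fibrewise semistable of degree $0$ over this open set. By Lemma 1, $\pi_*$ is exact there on $0\to S(\sigma)\to V(\sigma)\to(V/S)(\sigma)\to0$. So $\varphi_V$ is block triangular, and
$$\det\varphi_V=\det\varphi_S\cdot\det\varphi_{V/S}.$$
This writes the spectral cover as a sum of two covers of positive degree, contrary to hypothesis. Hence $c_1(S)\cdot H^s\le-1$, whereas $c_1(V)\cdot H^s=0$.

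Choose $k$ such that $V^\vee(kH_0)$ is globally generated. Then $V$ embeds in a sum of copies of $\mathcal O(kH_0)$. The projection of $S$ to some $r$ of these copies is generically invertible. Its determinant shows that $rkH_0-c_1(S)$ is effective or zero.

Put $h=H+\varepsilon H_0$. The class $h^s-H^s$ is a nonnegative combination of products of nef divisors, so it meets effective divisors nonnegatively. Therefore
$$\mu_h(S)=\frac{c_1(S)\cdot h^s}{r}\le-\frac1n+kH_0\cdot(h^s-H^s)=-\frac1n+O(\varepsilon),$$
uniformly in $S$. Since $\mu_h(V)=O(\varepsilon)$, the bundle $V$ is stable for all small $\varepsilon>0$.

The bound on $\varepsilon$ depends on $V$ only through $n$, $k$ and the numerical class of $c_1(V)$. In a family of finite type, one $k$ serves for all members, and only finitely many ranks and numerical classes occur. This proves (D). ∎
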